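\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\est}{\mathsf{est}}
\newcommand{\weights}{\mathsf{weights}}
\newcommand{\growth}{\mathsf{growth}}
\newcommand{\longcount}{\mathsf{longCount}}

\title{\Large The Growth Rate of a Context-Free Language admits an FPRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of long words in the language $L$ of an arbitrary, possibly ambiguous, context-free grammar $G$, and prove three results.
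\begin{enumerate}
\item The growth rate $\limsup_n |L_n|^{1/n}$ admits a fully polynomial-time randomized approximation scheme, although deciding whether it equals the alphabet size is undecidable.
\item For $n$ written in binary, the logarithm of the number of words of length at most $n$ can be estimated within $\varepsilon n$ in time $\poly(|G|,\varepsilon^{-1},\log n)$.
\item On each residue class of a suitable modulus, $|L_n|$ is eventually zero or lies between $\gamma^n n^{-O(\log n)}$ and $\gamma^n n^{O(1)}$ for some $\gamma\ge1$.
\end{enumerate}
The third result excludes stretched-exponential factors at every growth rate. Earlier work excluded them for unambiguous languages and for languages of growth rate $1$.
\end{abstract}

\section{Introduction.}

For a language $L$, let $L_n$ be its set of words of length $n$ and let $L_{\le n}=L_1\cup\dots\cup L_n$. The \emph{growth rate} of $L$ is $\gamma(L)=\limsup_n|L_n|^{1/n}$. Logarithms are in base $2$. We consider two problems.

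\begin{problem}[Growth]
Given a context-free grammar (CFG) $G$, compute $\gamma(L(G))$.
\end{problem}

\begin{problem}[Long \#CFG]
Given a CFG $G$ and an integer $n$ in binary, compute $\log|L(G)_{\le n}|$.
\end{problem}

The number $\log\gamma(L)$ is the entropy of $L$, that is, the capacity of a channel constrained to carry words of $L$. For unambiguous grammars it is well understood. The generating function of $L$ is then algebraic~\cite{CS63}, which determines both the growth rate~\cite{Kui70} and the form of the asymptotics~\cite{Fla87}. For context-sensitive languages the entropy is not computable~\cite{Kam70}.

Ambiguous context-free languages lie between these two cases. Their generating functions can be transcendental~\cite{Fla87}, and the rules of the grammar count derivations rather than words. Flajolet~\cite{Fla87} asked whether a context-free language can have growth such as $e^{c\sqrt n}$. It cannot: growth is either polynomial or exponential~\cite{Tro81,Inc01,BG02}, and the two cases can be told apart in polynomial time~\cite{GKRS10}. This dichotomy neither locates an exponential growth rate nor restricts the factor that multiplies $\gamma^n$.

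A separate line of work counts a single slice $L_n$, with $n$ in unary. Gore et al.~\cite{GJKSM97} gave a quasi-polynomial approximation scheme. Arenas et al.~\cite{ACJR21} gave a fully polynomial-time randomized approximation scheme (FPRAS) for nondeterministic finite automata, and Meel and de Colnet~\cite{MdC26} gave one for all CFGs. These algorithms take time polynomial in $n$. Running them on a long slice does not yield the growth rate, because the shortest word of a grammar may already have exponential length.

We show that counts of short pieces of derivations nevertheless determine the behavior at all lengths.

\begin{theorem}\label{thm:growth}
There is an algorithm that, given a CFG $G$ and $\varepsilon,\delta\in(0,1)$, returns $\est$ with $\Pr[\est\in(1\pm\varepsilon)\gamma(L(G))]\ge1-\delta$ in time $\poly(|G|,\varepsilon^{-1},\log\delta^{-1})$.
\end{theorem}

\begin{theorem}\label{thm:long}
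There is an algorithm that, given a CFG $G$, an integer $n$ in binary and $\varepsilon,\delta\in(0,1)$, decides whether $L(G)_{\le n}$ is empty. If it is not, the algorithm returns $\est$ with
\[
\Pr\bigl[\,|\est-\log|L(G)_{\le n}||\le\varepsilon n\,\bigr]\ge1-\delta .
\]
It runs in time $\poly(|G|,\log n,\varepsilon^{-1},\log\delta^{-1})$.
\end{theorem}

\begin{theorem}\label{thm:asymptotics}
Let $L$ be a context-free language. There are an integer $P\ge1$ and a constant $c$ such that, for each residue $r$ modulo $P$, either $L_n=\emptyset$ for all large $n\equiv r$, or there is $\gamma_r\ge1$ such that
\[
\gamma_r^{\,n}\,n^{-c\log n}\;\le\;|L_n|\;\le\;\gamma_r^{\,n}\,n^{c}
\qquad\text{for all large } n\equiv r \pmod P .
\]
Moreover, if $L$ is infinite, there is a constant $C$ such that for every $k\ge2$ some $N\in[k,Ck]$ satisfies $|L_N|\ge\gamma(L)^N k^{-C}$.
\end{theorem}

Thus no context-free language has $|L_n|=\gamma^n e^{\pm\Theta(n^{\alpha})}$ with $0<\alpha<1$, for any $\gamma$. When $\gamma(L)=1$, the upper bound is the dichotomy quoted above. The theorem also gives a test for context-freeness that uses only the counts. For example, there are $2^{n-\Theta(\log^2n)}$ prefix normal binary words of length $n$~\cite{BaG19}, which is incompatible with the last assertion.

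The algorithms have two further consequences.

\begin{corollary}\label{cor:det}
The estimates of Theorems~\ref{thm:growth} and~\ref{thm:long} can be computed deterministically in time $(|G|/\varepsilon)^{O(\varepsilon^{-1}\log(|\Sigma|+1))}$, multiplied by $\poly(\log n)$ for Theorem~\ref{thm:long}, where $\Sigma$ is the alphabet. In particular, the growth rate of every context-free language is a computable real number.
\end{corollary}

\begin{corollary}\label{cor:sample}
Suppose $L(G)_{\le n}\neq\emptyset$. In the time of Theorem~\ref{thm:long} one can build a generator of words of $L(G)_{\le n}$ whose expected running time is $n\cdot\poly(|G|,\varepsilon^{-1})$. With probability at least $1-\delta$ over its construction, it outputs no word with probability above $16n\,2^{\varepsilon n}/|L(G)_{\le n}|$.
\end{corollary}

\paragraph{What is not proved.} Our randomized algorithms call the FPRAS of~\cite{MdC26} as a black box, and we neither improve nor derandomize it. For $n$ in binary we approximate the exponent of the count, which is weaker than a $(1\pm\varepsilon)$-approximation of the count. We also do not know whether the factor $n^{-c\log n}$ in Theorem~\ref{thm:asymptotics} can be made polynomial at every length.

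\subsection{Notations and Definitions.}

\subsubsection{Context-Free Grammars.}
Write $G=(V,\Sigma,R,S)$ and $L=L(G)$. After a polynomial-time transformation that only removes the empty word, every rule has the form $A\to BC$ or $A\to a$, and every nonterminal occurs in the derivation of some word. We assume this throughout. Let $v=|V|$ and $g=\max(2,|V|,|\Sigma|,|R|)$.

A \emph{parse tree} is a full binary tree labeled by nonterminals. Each internal node applies a rule $A\to BC$ and each leaf applies a rule $A\to a$. A parse tree of a word of length $N$ has $2N-1$ nodes. Finiteness of $L$ is decidable in polynomial time, and $\gamma(L)=0$ when $L$ is finite. For infinite $L$ we write $h=\log\gamma(L)$, so $0\le h\le\log g$.

\subsubsection{Blocks.}
Fix an integer $k\ge2$. A \emph{type} is a tuple
\[
t=(A;\,B_1,\dots,B_s;\,\ell_0,\dots,\ell_s),\qquad s\in\{0,1,2\},\qquad |t|:=\ell_0+\dots+\ell_s\le k,
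\]
of nonterminals and nonnegative integers. We call $A$ its \emph{head}, $B_1,\dots,B_s$ its \emph{slots} and $|t|$ its \emph{length}. A \emph{block} of type $t$ is a tuple $(u_0,\dots,u_s)$ of words with $|u_i|=\ell_i$ such that
\[
A\Rightarrow^+u_0B_1u_1\cdots B_su_s .
\]
Let $c(t)$ be the number of blocks of type $t$, and let $T_k$ be the set of types with $c(t)>0$. Since $g,k\ge2$, we have $|T_k|\le3(g(k+1))^3\le(gk)^5$.

A function $w:T_k\to\mathbb Z$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
\max(0,\log c(t)-4)\;\le\;w(t)\;\le\;\max(0,\log c(t)-1)\qquad\text{for all }t\in T_k .
\end{equation}
For instance, $w(t)=\max(0,\lfloor\log c(t)\rfloor-1)$ is admissible. Finally, let
\[
\eta_k=48\log(gk)/k .
\]

\subsection{Results.}

The only recent result that we use is the following.

\begin{theorem}[{\cite[Theorem 1 and Corollary 1]{MdC26}}]\label{thm:mdc}
Given a CFG $G$, an integer $N$ in unary and $\varepsilon,\delta\in(0,1)$, one can compute in time $\poly(|G|,N,\varepsilon^{-1},\log\delta^{-1})$ a number that lies in $(1\pm\varepsilon)|L(G)_N|$ with probability at least $1-\delta$. There is also a sampler that runs in time $\poly(|G|,N,\varepsilon^{-1})$, fails with probability at most $0.01$ and, conditioned on not failing, returns each word of $L(G)_N$ with probability in $(1\pm\varepsilon)/|L(G)_N|$.
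\end{theorem}

The next proposition, proved in the appendix, explains the form of our statements.

\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}
\item It is undecidable whether $\gamma(L(G))=|\Sigma|$.
\item For $n$ in binary, deciding whether the single slice $L(G)_n$ is nonempty is NP-hard.
\item Growth has a deterministic fully polynomial-time approximation scheme if and only if \#CFG, with $n$ in unary, has one. An algorithm for Growth running in time $\poly(|G|,\log\varepsilon^{-1})$ would solve \#CFG exactly in polynomial time.
\end{enumerate}
\end{proposition}

\subsection{Technical Overview.}

Cut a parse tree with $N$ leaves into $O(N/k)$ blocks. Then forget the letters and keep only the types and the way they are attached. We call the result a \emph{skeleton}.

For one fixed skeleton, ambiguity does no harm. The skeleton fixes which positions of the word each block occupies, so it produces exactly $\prod_t c(t)$ distinct words. Different skeletons may produce the same word, but there are only $(gk)^{O(N/k)}$ of them. Hence the best single skeleton accounts for $\log|L_N|$ up to $O(N\log(gk)/k)$.

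It therefore suffices to take $k$ of order $\varepsilon^{-1}\log(g/\varepsilon)$, to estimate each $c(t)$ within a constant factor, and to maximize $\sum_t\log c(t)$ over skeletons. Ambiguity plays no role in this maximization. For the growth rate we need the repeatable part of a skeleton with the best ratio of weight to length, and value iteration finds that ratio. For $n$ in binary we face a knapsack problem over exponentially large skeletons, which we solve by balancing and rounding.

The best repeatable part has a number of blocks bounded independently of $k$. Taking $k$ as large as we like then gives, at every scale, a length whose count is within a polynomial factor of $\gamma^N$. Combining $O(\log n)$ scales reaches a prescribed length $n$ and gives the lower bound of Theorem~\ref{thm:asymptotics}.

The ingredients have precedents. Cutting and balancing derivation trees is standard~\cite{VSBR83,GJKSM97}, as is rounding for knapsack~\cite{IK75}. The closest earlier work that we know is that of Bui~\cite{Bui21,Bui24} on the growth of bilinear maps. There the growth rate is also a supremum over repeated patterns, and cutting trees also gives bounds of the form $\lambda^n$ up to lower-order factors. That work maximizes a value over trees, whereas we count the distinct words produced by all trees.

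\paragraph{Organization.} Section~\ref{sec:skeletons} compares $|L_N|$ with the best skeleton. Section~\ref{sec:algorithm} describes the algorithms and Section~\ref{sec:analysis} analyzes them. Section~\ref{sec:asymptotics} proves Theorem~\ref{thm:asymptotics}.

\section{Skeletons}\label{sec:skeletons}

\begin{definition}
A \emph{skeleton} is a finite ordered tree whose nodes are labeled by types in $T_k$. A node with slots $B_1,\dots,B_s$ has $s$ children, and its $i$th child has head $B_i$. The head of a skeleton is the head of its root.

A \emph{context} is defined in the same way, except that exactly one slot is left open. For each $A$ we also allow the empty context, whose head and open slot are both $A$. A \emph{pump} is a nonempty context whose head equals its open slot.

The length $|\sigma|$ and weight $w(\sigma)$ of a skeleton or context $\sigma$ are the sums of $|t|$ and of $w(t)$ over its nodes.
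\end{definition}

Choosing a block for every node of a skeleton yields a word derived from its head. The types determine the positions that each block occupies, so different choices yield different words. Each block accounts for at least one rule application. This gives the following.

\begin{fact}\label{fact:fill}
A skeleton $\sigma$ with head $A$ produces exactly $\prod_{t\in\sigma}c(t)$ words, where the product is over its nodes. All of them have length $|\sigma|$ and are derived from $A$. The skeleton has at most $2|\sigma|-1$ nodes.
\end{fact}

Every rule of $G$ gives a type in $T_k$, so every nonterminal is the head of a skeleton and the open slot of a context with head $S$. Every pump has positive length, since a derivation $A\Rightarrow^+uAu'$ has $uu'$ nonempty.

\begin{lemma}\label{lem:cut}
Every word of $L_N$ is produced by a skeleton with head $S$ and at most $4N/k+2$ nodes.
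\end{lemma}
\begin{proof}
Process a parse tree of the word from the leaves up. A leaf has load $1$. The load of an internal node is the sum of the loads of its unmarked children. Mark a node when its load exceeds $k/2$. Every load is at most $k$. The loads of the marked nodes count disjoint sets of leaves, so at most $2N/k$ nodes are marked.

Now mark the root, and close the marked set under lowest common ancestors. This at most doubles its size, so at most $4N/k+2$ nodes are marked. Cut the edge above every marked node other than the root.

Each resulting component contains at most $k$ leaves of the parse tree, since further marks only split components. Let $x$ be the root of a component. Below each child of $x$, that child included, there is at most one highest marked node: two of them would have a marked common ancestor below $x$. So each component has at most two slots and gives a block. The types of these blocks form the required skeleton.
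\end{proof}

For an admissible $w$ and $L_N\ne\emptyset$, let $\opt(N)$ be the largest weight of a skeleton with head $S$ and length $N$.

\begin{lemma}\label{lem:sandwich}
If $w$ is admissible and $L_N\neq\emptyset$, then
\[
\opt(N)\;\le\;\log|L_N|\;\le\;\opt(N)+\eta_kN+4 .
\]
\end{lemma}
\begin{proof}
The first inequality follows from Fact~\ref{fact:fill} and $w(t)\le\log c(t)$. If $N\le k$, the type with head $S$, no slot and length $N$ has $|L_N|$ blocks, and \eqref{eq:admissible} gives the second inequality.

Let $N>k$ and $b=6N/k\ge4N/k+2$. A skeleton is determined by the list of its types in preorder. Hence there are at most $(2|T_k|)^b\le(gk)^{6b}$ skeletons with at most $b$ nodes. By \eqref{eq:admissible}, each of them that has head $S$ and length $N$ produces at most $2^{\opt(N)+4b}$ words. By Lemma~\ref{lem:cut} these words cover $L_N$. Since $\log(gk)\ge2$,
\[
\log|L_N|\le\opt(N)+b\,(6\log(gk)+4)\le\opt(N)+\eta_kN . \qedhere
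\]
\end{proof}

\section{Algorithm.}\label{sec:algorithm}

Both algorithms take for $k$ the least integer $k\ge2$ with $\eta_k\le\varepsilon/4$. Thus $k=O(\varepsilon^{-1}\log(g/\varepsilon))$. Randomness is used only to count words of length $O(k)$.

\paragraph{Weighing the types.} Let $t=(A;B_1,\dots,B_s;\ell_0,\dots,\ell_s)$ be a type other than $(A;A;0,0)$, which has no block. Add a new letter $\hat B$ and a rule $B\to\hat B$ for every nonterminal $B$, take $A$ as the start symbol, and intersect the language with
\[
\Sigma^{\ell_0}\hat B_1\Sigma^{\ell_1}\cdots\hat B_s\Sigma^{\ell_s}.
\]
The resulting grammar $G_t$ has size $\poly(g,k)$. Its words correspond to the blocks of type $t$, and all have length $|t|+s$. Testing the grammars $G_t$ for emptiness determines $T_k$.

\begin{algorithm}[H]
\caption{$\weights(G,k,\delta)$}
\begin{algorithmic}[1]
\FOR{$t\in T_k$}
\STATE compute $\hat c$ by Theorem~\ref{thm:mdc} on $G_t$, with error $1/2$ and failure probability $\delta/(gk)^5$
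\STATE $w(t)=\lfloor\log\max(1,\hat c/3)\rfloor$
\ENDFOR
\RETURN $w$
\end{algorithmic}
\end{algorithm}

\paragraph{The growth rate.} For a rational $\lambda$, the \emph{value} of a skeleton or context $\sigma$ is $w(\sigma)-\lambda|\sigma|$. Define $f_0(A)=-\infty$ and
\begin{equation}\label{eq:iteration}
f_{i+1}(A)=\max_{\substack{t\in T_k\\ \text{with head }A}}\Bigl(w(t)-\lambda|t|+\sum_{j=1}^{s}f_i(B_j)\Bigr),
\end{equation}
where $B_1,\dots,B_s$ are the slots of $t$. Then $f_i(A)$ is the best value of a skeleton with head $A$ and height at most $i$. Height here means the number of nodes on a longest path from the root.

\begin{algorithm}[H]
\caption{$\growth(G,\varepsilon,\delta)$}
\begin{algorithmic}[1]
\STATE \textbf{if} $L$ is finite \textbf{then} return $0$
\STATE $w=\weights(G,k,\delta)$, \ $a=0$, \ $b=g$
\WHILE{$b-a>\varepsilon/4$}
\STATE $\lambda=(a+b)/2$; compute $f_v$ and $f_{v+1}$ by \eqref{eq:iteration}
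\STATE \textbf{if} $f_{v+1}\ne f_v$ \textbf{then} $a=\lambda$ \textbf{else} $b=\lambda$
\ENDWHILE
\RETURN a rational number in $(1\pm\varepsilon/4)2^a$
\end{algorithmic}
\end{algorithm}

\paragraph{Lengths in binary.} An \emph{assembly step} takes a context, puts one new node in its open slot, and fills the slots of that node. Either every slot receives a skeleton, and the result is a skeleton, or one slot receives a context and the other slot, if any, receives a skeleton, and the result is a context. The contexts used may be empty.

The algorithm stores a few skeletons and contexts. Each is represented by its length, its weight and pointers to its parts. Given $\theta>0$, two objects are \emph{similar} if they have the same head, they have the same open slot or both have none, and their weights are both zero or lie in the same interval $[(1+\theta)^{j},(1+\theta)^{j+1})$ with $j\ge0$ an integer.

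\begin{algorithm}[H]
\caption{$\longcount(G,n,\varepsilon,\delta)$}
\begin{algorithmic}[1]
\STATE $w=\weights(G,k,\delta)$, \ $D=2\lceil\log(2n)\rceil+1$, \ $\theta=\varepsilon/(8D\lceil\log g\rceil)$
\STATE store the empty contexts
\FOR{$1\le i\le D$}
\STATE add every object of length at most $n$ obtained by one assembly step from stored objects
\STATE in each similarity class, keep only one shortest object
\ENDFOR
\RETURN a heaviest stored skeleton with head $S$, or \textsf{empty} if there is none
\end{algorithmic}
\end{algorithm}

\section{Analysis of $\growth$ and $\longcount$.}\label{sec:analysis}

\begin{lemma}\label{lem:weights}
The procedure $\weights$ runs in time $\poly(g,k,\log\delta^{-1})$ and returns an admissible function with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
With probability at least $1-\delta$, every estimate satisfies $c(t)/2\le\hat c\le3c(t)/2$. Then $\log c(t)-\log6\le\log(\hat c/3)\le\log c(t)-1$. Since $1+\log6<4$, this gives \eqref{eq:admissible}.
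\end{proof}

In the accuracy statements below, $w$ is assumed to be admissible.

\subsection{Proof of Theorem~\ref{thm:growth}: One Pump Nearly Attains the Growth Rate.}

Let $L$ be infinite. If two nodes on a path from the root of a skeleton have the same head, we can replace the subtree at the upper node by the subtree at the lower one. This removes a pump and leaves a skeleton with the same head. A skeleton in which no such removal is possible has height at most $v$, and so has fewer than $2^v$ nodes. Since $L$ is infinite, pumps exist. Define
\[
\lambda^*=\sup\{\,w(\pi)/|\pi| : \pi\text{ is a pump}\,\}\ \ge\ 0 .
\]

\begin{lemma}\label{lem:pump}
$\lambda^*\le h\le\lambda^*+\eta_k$.
\end{lemma}
\begin{proof}
Let $\pi$ be a pump with head $A$. Place $j$ copies of $\pi$ between a fixed context from $S$ to $A$ and a fixed skeleton with head $A$. By Fact~\ref{fact:fill}, this gives at least $2^{jw(\pi)}$ words of length $j|\pi|+O(1)$. Letting $j\to\infty$ gives $h\ge w(\pi)/|\pi|$.

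Conversely, remove pumps from a skeleton $\sigma$ for as long as possible. The removed pumps have total weight at most $\lambda^*|\sigma|$. What remains has fewer than $2^v$ nodes, so its weight is bounded independently of $|\sigma|$. Hence $\opt(N)\le\lambda^*N+O(1)$ as $N\to\infty$, and Lemma~\ref{lem:sandwich} gives $h\le\lambda^*+\eta_k$.
\end{proof}

\begin{lemma}\label{lem:test}
We have $\lambda<\lambda^*$ if and only if $f_{v+1}\neq f_v$. Moreover, $\lambda^*$ is attained by a pump with fewer than $2^{v+1}$ nodes.
\end{lemma}
\begin{proof}
The condition $\lambda<\lambda^*$ says that some pump has positive value.

If $f_{v+1}=f_v$, then \eqref{eq:iteration} gives $f_i=f_v$ for all $i\ge v$. The values of skeletons are therefore bounded above. No pump has positive value, because repeating it would give skeletons of unbounded value.

Otherwise $f_{v+1}(A)>f_v(A)$ for some $A$. Among the skeletons with head $A$, height at most $v+1$ and value $f_{v+1}(A)$, choose one with fewest nodes. Its height is exactly $v+1$, so a pump can be removed from it. The result has fewer nodes, the same head and height at most $v+1$, so its value is strictly smaller. The removed pump thus has positive value, and it has fewer than $2^{v+1}$ nodes.

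We have shown that for every rational $\lambda<\lambda^*$, some pump with fewer than $2^{v+1}$ nodes has ratio above $\lambda$. There are finitely many such pumps, so one of them attains $\lambda^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Initially $a\le\lambda^*\le b$, and by Lemma~\ref{lem:test} the binary search preserves this. By Lemma~\ref{lem:pump}, at the end $a\le h\le a+\varepsilon/2$. The ratio of the output to $\gamma(L)$ thus lies between $(1-\varepsilon/4)2^{-\varepsilon/2}\ge1-\varepsilon$ and $1+\varepsilon/4$.

The search has $O(\log(g/\varepsilon))$ steps, each making $v+1$ passes over $T_k$. Every finite $f_i(A)$ is a sum of fewer than $2^{v+1}$ terms $w(t)-\lambda|t|$ with a common denominator, so it has polynomially many bits. Lemma~\ref{lem:weights} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}: Few Rounds are Needed.}

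Empty contexts have \emph{rank} $0$. An object has rank at most $i+1$ if it has rank at most $i$ or is obtained by one assembly step from objects of rank at most $i$.

\begin{lemma}\label{lem:rank}
A skeleton with at most $2^j$ nodes has rank at most $2j+1$. A context with at most $2^j$ nodes has rank at most $2j+2$.
\end{lemma}
\begin{proof}
An object with one node has rank $1$. Let $j\ge1$ and assume both claims for $j-1$.

In a skeleton with $b\le2^j$ nodes, take a lowest node $x$ whose subtree has more than $b/2$ nodes. The context above $x$ and the skeletons below $x$ each have at most $2^{j-1}$ nodes. They have rank at most $2j$, and one assembly step at $x$ gives the skeleton.

In a nonempty context with $b\le2^j$ nodes, take the lowest node $x$ on the path to the open slot whose subtree has more than $b/2$ nodes. The context above $x$ and the context below $x$ have rank at most $2j$. If $x$ has another child, the skeleton at that child has rank at most $2j+1$ by the previous paragraph. One assembly step at $x$ gives the context.
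\end{proof}

\begin{lemma}\label{lem:round}
Let $\sigma$ have rank at most $i\le D$ and length at most $n$. After round $i$, some stored object has the same head and open slot as $\sigma$, length at most $|\sigma|$, and weight at least $w(\sigma)/(1+\theta)^i$.
\end{lemma}
\begin{proof}
This holds for $i=0$. Suppose it holds for $i$, and let $\sigma$ have rank at most $i+1$. If $\sigma$ has rank at most $i$, take its stored representative. Otherwise, assemble the representatives of its parts around the same new node. Weights are nonnegative, so in either case round $i+1$ has a candidate of length at most $|\sigma|$ and weight at least $w(\sigma)/(1+\theta)^i$. The object kept in the class of this candidate is no longer, and is lighter by a factor of at most $1+\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
A skeleton of length at most $n$ has fewer than $2n$ nodes, so it has rank at most $D$. By Lemma~\ref{lem:round}, $\longcount$ returns \textsf{empty} exactly when $L_{\le n}=\emptyset$. This does not depend on the admissibility of $w$.

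Otherwise, let $W$ be the weight of the returned skeleton and let $W^*$ be the maximum of $\opt(N)$ over the nonempty slices with $N\le n$. Then $W^*\le n\log g$. Also $(1+\theta)^D\le1+2\theta D\le1+\varepsilon/(4\log g)$. Lemma~\ref{lem:round} therefore gives $W\ge W^*-\varepsilon n/4$. Summing Lemma~\ref{lem:sandwich} over the at most $n$ nonempty slices,
\begin{equation}\label{eq:long}
W\;\le\;\log|L_{\le n}|\;\le\;W+\varepsilon n/2+\log n+4 .
\end{equation}
If $n>k$, then $(\log n+4)/n\le(\log k+4)/k\le\eta_k\le\varepsilon/4$, and we return $\est=W$. If $n\le k$, we instead apply Theorem~\ref{thm:mdc} to each slice with error $\varepsilon/8$ and failure probability $\delta/k$. We return the logarithm of the sum of the estimates, rounded to within $\varepsilon/2$.

All lengths and weights have $\poly(g,k,\log n,\log\delta^{-1})$ bits. The number of similarity classes is polynomial in these quantities and $\theta^{-1}$. An assembly step involves one type and at most three stored objects, so each of the $D$ rounds takes polynomial time.
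\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
Replace each call to Theorem~\ref{thm:mdc} by exact enumeration. Each call has at most $|\Sigma|^k$ candidate words, and each candidate is tested by parsing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sample}]
The generator expands the skeleton returned by $\longcount$, which has fewer than $2n$ nodes. At each node of type $t$ it independently samples a block from $G_t$ by Theorem~\ref{thm:mdc}, with error $1/2$, repeating after a failure. By \eqref{eq:admissible}, each block has probability at most $\min(1,2/c(t))\le2^{-w(t)}$. Different choices give different words, so every word has probability at most $2^{-W}$. Now apply \eqref{eq:long}.
\end{proof}

\section{Asymptotics of $|L_n|$.}\label{sec:asymptotics}

In this section the grammar is fixed, and constants may depend on it. We begin with the last assertion of Theorem~\ref{thm:asymptotics}.

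\begin{lemma}\label{lem:scale}
For every infinite context-free language $K$ there is $C\ge1$ such that, for every $k\ge2$, some $N\in[k,Ck]$ satisfies $|K_N|\ge\gamma(K)^Nk^{-C}$.
\end{lemma}
\begin{proof}
Apply Sections~\ref{sec:skeletons} and~\ref{sec:analysis} to a grammar for $K$, with this $k$ and any admissible weights. By Lemmas~\ref{lem:pump} and~\ref{lem:test}, some pump has length at most $2^{v+1}k$ and ratio at least $h-\eta_k$. Repeating it if necessary, we may assume that its length $\ell$ lies in $[k,2^{v+1}k]$.

Complete the pump to a skeleton with head $S$. This adds length at most a constant $c_0$ independent of $k$. For the total length $N$, Fact~\ref{fact:fill} gives
\[
\log|K_N|\;\ge\;(h-\eta_k)\ell\;\ge\;hN-hc_0-48\cdot2^{v+1}\log(gk).
\]
The right side is at least $hN-C\log k$ for a suitable constant $C$.
\end{proof}

For a nonterminal $A$ and $i+j\ge1$, let $p_A(i,j)$ be the number of pairs $(u,u')$ with $|u|=i$, $|u'|=j$ and $A\Rightarrow^+uAu'$. Put $p_A(0,0)=1$. Nesting two derivations gives
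\begin{equation}\label{eq:super}
p_A(i+i',j+j')\;\ge\;p_A(i,j)\,p_A(i',j').
\end{equation}
Call $A$ \emph{recursive} if $p_A(i,j)>0$ for some $i+j\ge1$. For recursive $A$, the language
\[
K^A=\{u\#u' : A\Rightarrow^+uAu'\}
\]
is infinite and context-free. Let $\gamma_A\ge1$ be its growth rate. Iterating \eqref{eq:super} shows that
\begin{equation}\label{eq:pumpbound}
p_A(i,j)\le\gamma_A^{\,i+j}.
\end{equation}
Call $i+j\ge1$ a \emph{return length} of $A$ if $p_A(i,j)>0$, and let $d_A$ be the greatest common divisor of the return lengths. Return lengths are closed under addition, so every large multiple of $d_A$ is one.

\subsection{The Upper Bound.}

\begin{lemma}\label{lem:upper}
Let $U\subseteq V$, and let $\gamma\ge1$ satisfy $\gamma\ge\gamma_A$ for every recursive $A\in U$. Let $M(U,n)$ be the number of words of length $n$ that have a parse tree, with any root label, whose labels all lie in $U$. Then $M(U,n)\le\gamma^n(n+1)^{O(1)}$.
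\end{lemma}
\begin{proof}
We use induction on $|U|$; the case $U=\emptyset$ is trivial. Take such a parse tree, with root label $A$, and a lowest node labeled $A$. The word factors as $uzu'$, where $z$ is the word below that node and $(u,u')$ is counted by $p_A(|u|,|u'|)$. Either $z$ is a letter, or $z=z_1z_2$ where $z_1$ and $z_2$ have parse trees with labels in $U\setminus\{A\}$. Hence
\[
M(U,n)\le\sum_{A\in U}\Bigl(|\Sigma|\sum_{i+j=n-1}p_A(i,j)
+\sum_{\substack{i+j+a+b=n\\ a,b\ge1}}p_A(i,j)\,M(U\setminus\{A\},a)\,M(U\setminus\{A\},b)\Bigr).
\]
For every $A\in U$ we have $p_A(i,j)\le\gamma^{i+j}$, by \eqref{eq:pumpbound} if $A$ is recursive and trivially otherwise. By induction, each of the $O(n^3)$ terms is at most $\gamma^n(n+1)^{O(1)}$.
\end{proof}

\subsection{The Lower Bound.}

\begin{lemma}\label{lem:lower}
Let $A$ be recursive. For every large multiple $\ell$ of $d_A$ there are $i,j$ with $i+j=\ell$ and $p_A(i,j)\ge\gamma_A^{\ell}\,\ell^{-O(\log\ell)}$.
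\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:scale} to $K^A$, and take the most frequent position of $\#$ in the resulting slice. This gives a constant $C\ge1$ such that for every $k\ge2$ there are $i,j$ with
\begin{equation}\label{eq:onescale}
k/2\le i+j\le Ck
\qquad\text{and}\qquad
p_A(i,j)\ge\gamma_A^{\,i+j}\big/\bigl(Ck^{C+1}\bigr).
\end{equation}
Fix $\rho_0\ge4C$ such that every multiple of $d_A$ above $\rho_0/2$ is a return length, and let $\ell>\rho_0$.

Start with $\rho=\ell$. While $\rho>\rho_0$, apply \eqref{eq:onescale} with $k=\lfloor\rho/(2C)\rfloor\ge2$ and subtract $i+j$ from $\rho$. The amount subtracted is a return length and lies between $\rho/(8C)$ and $\rho/2$. The process therefore stops after $O(\log\ell)$ steps, with $\rho$ a multiple of $d_A$ in $(\rho_0/2,\rho_0]$. This final $\rho$ is a return length.

Nest all these pieces using \eqref{eq:super}. The total length is $\ell$, and the count is at least $\gamma_A^{\ell-\rho_0}(C\ell^{C+1})^{-O(\log\ell)}$.
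\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
Let $P$ be the least common multiple of the numbers $d_A$ over the recursive nonterminals, with $P=1$ if there are none. For a residue $r$, let $V_r$ be the set of nonterminals that occur in some parse tree with root $S$ whose word has length congruent to $r$ modulo $P$.

If $V_r$ contains no recursive nonterminal, these parse trees have bounded height. Then $L_n=\emptyset$ for all large $n\equiv r$.

Otherwise, let $\gamma_r$ be the largest $\gamma_A$ over the recursive $A\in V_r$. For $n\equiv r$ we have $|L_n|\le M(V_r,n)$, so Lemma~\ref{lem:upper} gives the upper bound.

For the lower bound, choose $A\in V_r$ attaining $\gamma_r$. There are words $x,y,z$ with $S\Rightarrow^*xAy$, $A\Rightarrow^*z$ and $|xzy|\equiv r$. For large $n\equiv r$, the number $\ell=n-|xzy|$ is a large multiple of $d_A$. Take $i,j$ from Lemma~\ref{lem:lower}. The pairs $(u,u')$ counted by $p_A(i,j)$ give distinct words $xuzu'y\in L_n$. Hence $|L_n|\ge\gamma_r^nn^{-O(\log n)}$.

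The last assertion of the theorem is Lemma~\ref{lem:scale}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:limits}}

\begin{proof}
(1) It is undecidable whether a context-free language $K\subseteq\{0,1\}^*$ contains every word. Let $L=(K\#)^+$, over an alphabet of size $3$. If $K$ contains every word, then $L$ consists of all words ending in $\#$, and $\gamma(L)=3$. If $u\notin K$, no word of $L$ has the factor $\#u\#$. With $m=|u|+2$, this gives $|L_n|\le(3^m-1)^{\lfloor n/m\rfloor}3^m$, and so $\gamma(L)<3$.

(2) Given integers $x_1,\dots,x_m$ in binary, repeated doubling gives a grammar of polynomial size for the words $a^{\sum_{i\in I}x_i}$ with $I\subseteq\{1,\dots,m\}$. Its $n$th slice is nonempty exactly when $n$ is a subset sum.

(3) A deterministic scheme for \#CFG makes $\weights$, and hence $\growth$, deterministic.

Conversely, given $G$ and $n$ in unary, we can build in polynomial time a grammar for $(L_n\#)^+$. This language has $|L_n|^j$ words of length $j(n+1)$ and no others, so its growth rate is $|L_n|^{1/(n+1)}$. Estimate that rate with error $\varepsilon/(4(n+1))$ and raise the estimate to the power $n+1$. The result lies in $(1\pm\varepsilon)|L_n|$. With $\varepsilon=|\Sigma|^{-n}/3$, rounding it gives $|L_n|$ exactly, and $\log\varepsilon^{-1}$ is polynomial in the input size.
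\end{proof}

\end{document}
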